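\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\LHOM}{\textsc{List Homomorphism}}
\newcommand{\LEMB}{\textsc{List Embedding}}
\newcommand{\SI}{\textsc{Subgraph Isomorphism}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Dichotomies for Beating Brute Force on Embedding Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the hosts for which the exponent of the brute-force algorithm for embedding problems can be made sublinear. The results hold for relational structures of every fixed arity and place no restriction on the pattern. Let the pattern have $n$ elements and the host $h$ elements.

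If no relation of the host contains a fixed biclique, we count list homomorphisms in time $(n+h)^{O(n/\log^c n)}$ for a constant $c>0$. In particular, \SI{} on $N$-vertex $K_{t,t}$-free hosts is solvable in time $2^{O(N\log^{5/6}N)}$. If the relations of the host have bounded VC-dimension, we count list homomorphisms and embeddings in time $f(n)\,h^{O(n/\log^c n)}$. Under standard hypotheses on \textsc{Clique}, the first condition is necessary for monotone classes and the second for hereditary classes.

Both algorithms come from a sparsification lemma for constraints over large domains, combined with the algorithms that recently refuted the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

We prove two dichotomy theorems for the problem of mapping a pattern $G$ with $n$ elements into a host $H$ with $h$ elements. Exhaustive search takes time $h^{O(n)}$, and we ask for which classes of hosts the exponent can be lowered to $o(n)$. We first describe the problems and what is known about them. Throughout, factors polynomial in the input size are omitted.

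\paragraph{\textsc{Graph Homomorphism} and \SI}
Cygan, Fomin, Golovnev, Kulikov, Mihajlin, Pachocki and Soca\l{}a~\cite{CFG} showed that the Exponential Time Hypothesis (ETH) excludes time $h^{o(n)}$ for \textsc{Graph Homomorphism}, and time $N^{o(N)}$ for \SI{} on $N$-vertex graphs. They asked for a fine-grained dichotomy, and specifically for the classes of hosts that admit single-exponential algorithms. Such algorithms are known for hosts of bounded clique-width~\cite{Wah} and for hosts that exclude a topological minor~\cite{Car}. See~\cite{DB} for counting and~\cite{BCKM} for the role of degeneracy.

ETH was refuted in October 2026~\cite{OAI,Cla}, so it is again open when brute force is optimal. In the general form given by Gaspers~\cite{Gas}, the new algorithms count homomorphisms from a pattern of bounded degree in time $h^{O(n/\sqrt{\log n})}$. Their exponent grows with the number of edges, and it exceeds that of brute force once the average degree is much larger than $\sqrt{\log n}$. For dense patterns the following two hypotheses remain open; see~\cite{LV}.
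\begin{quote}
\textbf{Clique Hypothesis.} There is no $f(k)N^{o(k)}$-time algorithm for $k$-\textsc{Clique} on $N$-vertex graphs, for any computable $f$.

\textbf{$k\times k$ Clique Hypothesis} (Szeider~\cite{Sze}). There is no $k^{o(k)}$-time algorithm for $k$-\textsc{Clique} on graphs with $k^2$ vertices.
\end{quote}

\paragraph{Hypergraphs and relational structures}
Fix a finite signature $\sigma$ whose relations have arity at most $r$, where $r\ge2$. A \emph{homomorphism} between $\sigma$-structures sends every tuple of a relation to a tuple of the same relation. An \emph{embedding} is an isomorphism onto an induced substructure.

\defproblem{\LHOM{} (respectively, \LEMB)}{Structures $G$ and $H$, and a list $\cL(v)\subseteq V(H)$ for every $v\in V(G)$.}{Decide whether some homomorphism (respectively, embedding) from $G$ to $H$ maps every $v$ into $\cL(v)$.}

These problems include constraint satisfaction, conjunctive queries and the detection of hypercliques. For unrestricted hypergraphs, recent algorithms improve the exponent of brute force by a constant factor~\cite{Fis,ALPPW}.

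Let $R\subseteq V^\ell$ be a relation and let $\emptyset\ne P\subsetneq[\ell]$. The \emph{split} of $R$ along $P$ is the bipartite graph between $V^P$ and $V^{[\ell]\setminus P}$ whose edges are the tuples of $R$. A structure is \emph{$K_{t,t}$-free} if no split of any of its relations has $K_{t,t}$ as a subgraph. It has \emph{VC-dimension} at most $d$ if, in every split, the neighborhoods of the vertices in $V^P$ form a set system of VC-dimension at most $d$. For graphs these are the usual notions.

\paragraph{Our results.}
Below, $c=c(r)>0$ is a constant, and $c(2)=1/6$. Hidden constants may depend on $\sigma$, $t$ and $d$. All algorithms are deterministic.

The first theorem holds for all sizes of pattern and host. This includes the range $h=n^{O(1)}$ studied in~\cite{CFG}.

\begin{theorem}\label{thm:free}
For every fixed $t$, list homomorphisms from an arbitrary structure to a $K_{t,t}$-free structure can be counted in time
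\[
(n+h)^{O(n/\log^c n)}.
\]
Within the same time one can decide whether an injective one exists. In particular, \SI{} on $K_{t,t}$-free hosts with $N$ vertices is solvable in time $2^{O(N\log^{5/6}N)}$.
\end{theorem}

Both graphs may have polynomially large average degree here. The second theorem covers many more hosts, at the price of a factor that depends only on the pattern.

\begin{theorem}\label{thm:vc}
For every fixed $d$, list homomorphisms and list embeddings from an arbitrary structure to a structure of VC-dimension at most $d$ can be counted in time
\[
2^{O(n\log^{3/2}n)}\cdot h^{O(n/\log^c n)}.
\]
If $h=n^{\omega(1)}$, they can be counted in time $h^{o(n)}$.
\end{theorem}

Thus $k$-hypercliques in $N$-vertex hypergraphs of bounded rank and VC-dimension can be counted in time $f(k)N^{o(k)}$. Semi-algebraic relations of bounded description complexity have bounded VC-dimension in every split~\cite[Chapter~10]{Mat}. So the same bound holds, for example, for counting the $k$-tuples of a prescribed order type among $N$ rational points in any fixed dimension.

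A class of structures is \emph{hereditary} if it is closed under isomorphism and induced substructures. It is \emph{monotone} if it is also closed under deleting tuples (for undirected graphs, edges). For such classes the two theorems cannot be extended.

\begin{theorem}\label{thm:dich}
Let the host be restricted to a class $\cH$ of $\sigma$-structures.
\begin{enumerate}
\item[(a)] Let $\cH$ be monotone, and assume the $k\times k$ Clique Hypothesis. Then \LHOM{} is solvable in time $(n+h)^{o(n)}$ if and only if there is a $t$ such that all members of $\cH$ are $K_{t,t}$-free.
\item[(b)] Let $\cH$ be hereditary, and assume the Clique Hypothesis. Then \LEMB{} is solvable in time $f(n)h^{o(n)}$ for some computable $f$ if and only if $\cH$ has bounded VC-dimension. The same holds for counting list homomorphisms.
\end{enumerate}
\end{theorem}

This answers the dichotomy question of~\cite{CFG} for list problems at the threshold of brute force. We do not characterize single-exponential time, and we do not settle \SI{} on unrestricted hosts.

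\paragraph{Methods}
The main work is a sparsification lemma (Lemma~\ref{lem:sparse}), whose proof does not use the refutation of ETH. It writes the number of solutions as a signed sum of roughly $h^{\varepsilon n}$ instances with $O_\varepsilon(n)$ constraints each. The lemma of Impagliazzo, Paturi and Zane~\cite{IPZ} gives a statement of this kind for Boolean variables. In ours the density does not depend on the size of the domain.

We lower the arity of the constraints by one, treating one variable at a time. The value of the variable is replaced by a nearby representative from a short list. Such lists come from Haussler's packing theorem, as in the regularity lemmas for bounded VC-dimension~\cite{FPS}. The error is expanded exactly. If it involves few disjoint sets of other variables, then a few extra constraints describe it. Otherwise we guess the true value, which is expensive, and learn many rare events about the other variables.

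The difficulty is to pay for these guesses. A rare event on several variables need not shrink any domain, and the same event may be learned again and again. We therefore store such events, merge their variables so that they cannot recur, and break sunflowers of stored events into events on fewer variables. The count of these steps is modeled on~\cite{IPZ}.

Merging is the reason why all splits matter. Give every vertex $x$ of an arbitrary graph a private copy $x'$, and let $R$ consist of the tuples $(x,x',y,y')$ for edges $xy$. Every split of one coordinate against three has VC-dimension at most one, yet $R$ encodes \textsc{Clique}.

For hardness we put the witnesses of large VC-dimension into a canonical form. This is the method of generalized indiscernibles from model theory; see~\cite{Sco}. For graphs it corresponds to the known fact that a hereditary class of unbounded VC-dimension contains all bipartite, all co-bipartite or all split graphs~\cite{BLLPT}.

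Section~\ref{sec:prelim} fixes notation and states the results that we use. Section~\ref{sec:aux} contains the lemmata and reductions, and Section~\ref{sec:bounds} derives the theorems. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary and $[k]=\{1,\dots,k\}$. We write $\mathbf 1[\cdot]$ for the indicator of a statement.

\paragraph{Set systems}
A family of sets \emph{shatters} $Y$ if every subset of $Y$ is the trace on $Y$ of a member. Its VC-dimension is the largest size of a shattered set. By the Sauer--Shelah lemma, a family of VC-dimension at most $d$ has at most $(|Y|+1)^d$ traces on $Y$.

\begin{proposition}[Haussler~\cite{Hau}]\label{prop:pack}
Let $d\ge1$ and $0<\eta\le1$. Consider a family of VC-dimension at most $d$ in a finite probability space. If the symmetric difference of any two members has measure greater than $\eta$, then the family has at most $e(d+1)(2e/\eta)^d\le(30/\eta)^d$ members.
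\end{proposition}

A \emph{sunflower} is a family of distinct sets whose pairwise intersections all equal one set, the \emph{core}. Removing the core from the members leaves the \emph{petals}.

\begin{proposition}[Erd\H os and Rado~\cite{ER}]\label{prop:sun}
Among more than $w!(T-1)^w$ distinct sets of size $w$, some $T$ form a sunflower.
\end{proposition}

\paragraph{Ordered graphs}
An ordered graph is a finite graph with a linear order on its vertices. Copies are induced and preserve the order.

\begin{proposition}[Ne\v set\v ril and R\"odl~\cite{NR}; Abramson and Harrington~\cite{AH}]\label{prop:ramsey}
For all ordered graphs $\Theta,\Gamma$ and every $\kappa$ there is an ordered graph $\Gamma'$ with the following property. Whenever the copies of $\Theta$ in $\Gamma'$ are colored with $\kappa$ colors, $\Gamma'$ contains a copy of $\Gamma$ in which all copies of $\Theta$ have the same color.
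\end{proposition}

\paragraph{Systems}
A \emph{system} $I$ has a set $V$ of variables with finite nonempty domains $D_v$. For $p\subseteq V$ let $D_p=\prod_{v\in p}D_v$, and let $x_p$ be the restriction of an assignment $x$ to $p$. The system has two lists of functions, given by tables. The \emph{atoms} take values in $\{0,1\}$, and the \emph{side constraints} take values in $\{-1,0,1\}$. Each function $g$ is defined on $D_{e(g)}$ for a set $e(g)\subseteq V$, its \emph{scope}. Its \emph{arity} is $|e(g)|$ and its \emph{width} is $\log|D_{e(g)}|$. The \emph{value} of $I$ is
\[
Z(I)=\sum_{x\in D_V}\ \prod_g g(x_{e(g)}),
\]
where $g$ ranges over both lists. The atoms will be many but structured, and the side constraints few but arbitrary.

We consider two kinds of structure. For a nonempty $U\subseteq V$ let
\[
X_U=\{(g,b): g\text{ is an atom},\ U\subseteq e(g),\ b\in D_{e(g)\setminus U}\}.
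\]
\begin{itemize}
\item $I$ is \emph{$d$-dimensional} if, for every nonempty $U$, the sets $\{(g,b)\in X_U:g(a,b)=1\}$ with $a\in D_U$ form a family of VC-dimension at most $d$.
\item $I$ is \emph{$d$-free} if, for every atom $g$ and every $\emptyset\ne U\subsetneq e(g)$, there are no $d$-element sets $A\subseteq D_U$ and $B\subseteq D_{e(g)\setminus U}$ with $g=1$ on $A\times B$.
\end{itemize}

\paragraph{Sparse systems}
The following is the only result that we need from the refutation of ETH.

\begin{proposition}[Gaspers~{\cite[Theorem~27]{Gas}}, following~\cite{Cla,OAI}]\label{prop:eth}
Consider functions with values in a commutative ring whose widths are at most $B$ and sum to $L$. The sum of their product over all assignments can be computed deterministically with $2^{O(L/\sqrt{\log(2+L/B)})}$ operations.
\end{proposition}

The exponent is nondecreasing in $L$ and in $B$, so both may be replaced by upper bounds. We compute modulo a power of two larger than $2|D_V|$. This determines $Z(I)$, and each operation takes polynomial time.

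\section{Auxiliary Lemmata}\label{sec:aux}

\subsection{Representatives and Spread Relations}

Both kinds of structure survive the operations that our algorithm performs.

\begin{lemma}\label{lem:closed}
Let $I'$ arise from $I$ as follows. Domains are restricted, and side constraints are changed arbitrarily. New variables are added, each of which stands for a nonempty set $p$ of old variables and has a subset of $D_p$ as its domain. Each atom is kept, or deleted, or has a value substituted for one variable, or has a subset of its scope replaced by a variable that stands for it. If $I$ is $d$-dimensional or $d$-free, then so is $I'$.
\end{lemma}

\begin{proof}
Let each old variable stand for itself. Let $U'$ be a nonempty subset of the scope of an atom of $I'$. Its members stand for disjoint sets; call their union $U$. Assignments $a'$ to $U'$ correspond injectively to assignments $a$ to $U$. Every $(g',b')\in X_{U'}$ corresponds injectively to a pair $(g,b)\in X_U$ such that $g'(a',b')=g(a,b)$ for all $a'$. Hence a shattered set or a biclique in $I'$ gives one of the same size in $I$.
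\end{proof}

The \emph{density} of a set $S\subseteq D_p$ is $|S|/|D_p|$. The next two lemmata produce sets of small density.

\begin{lemma}\label{lem:rep}
Let $u$ be a variable of a $d$-dimensional system with at most $m$ atoms, where $m\ge1$, and let $0<\theta\le1$. In polynomial time one can find a map $\phi\colon D_u\to D_u$ with at most $(30m/\theta)^d$ values such that
\[
\{b\in D_{e(g)\setminus\{u\}}: g(a,b)\ne g(\phi(a),b)\}
\]
has density at most $\theta$ for all $a\in D_u$ and all atoms $g$ with $u\in e(g)$.
\end{lemma}

\begin{proof}
We may assume that some atom contains $u$. Draw a point of $X_{\{u\}}$ by choosing first $g$ and then $b$ uniformly. Let the distance between $a$ and $a'$ be the probability that $g(a,b)\neq g(a',b)$. Greedily choose a maximal subset of $D_u$ with pairwise distances greater than $\theta/m$, and let $\phi(a)$ be a chosen value nearest to $a$. Proposition~\ref{prop:pack} bounds the number of values. Each atom containing $u$ is drawn with probability at least $1/m$, which gives the bound on the density.
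\end{proof}

\begin{lemma}\label{lem:rich}
Let $g$ be an atom of a $d$-free system, let $u\in e(g)$ and let $p=e(g)\setminus\{u\}$. Suppose that $0<\theta\le1$ and $|D_p|\ge2d/\theta$. Then $\{b\in D_p:g(a,b)=1\}$ has density greater than $\theta$ for at most $d(2/\theta)^d$ values $a\in D_u$.
\end{lemma}

\begin{proof}
This is the K\H ov\'ari--S\'os--Tur\'an count. The set belonging to such a value contains at least $(\theta|D_p|/2)^d/d!$ subsets of size $d$. There are at most $|D_p|^d/d!$ such subsets of $D_p$, and each is counted for fewer than $d$ values.
\end{proof}

Fix $0<\rho<1$. For $S\subseteq D_p$, $q\subseteq p$ and $z\in D_q$, the \emph{fiber} of $S$ over $z$ is $S(z)=\{b\in D_{p\setminus q}:(z,b)\in S\}$. We call $S$ \emph{spread} if $S(z)$ has density at most $\rho^{|p\setminus q|}$ for all $q\subsetneq p$ and all $z\in D_q$. The case $q=\emptyset$ is included. The name is borrowed from a related notion in the study of sunflowers~\cite{ALWZ}.

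\begin{lemma}\label{lem:spread}
Let $p\ne\emptyset$, and let $S\subseteq D_p$ have density at most $\rho^{|p|}$. Then $S$ has a partition into possibly empty sets $S_q$, for $\emptyset\ne q\subseteq p$, such that the projection of $S_q$ to $D_q$ is spread. For bounded $|p|$ the partition can be computed in time polynomial in $|D_p|$.
\end{lemma}

\begin{proof}
For $z\in D_q$ let $w(z)$ be the density of $S(z)$ divided by $\rho^{|p\setminus q|}$. The empty assignment has $w\le1$, and every $x\in S$ has $w(x)=1$. For each $x\in S$ choose a minimal nonempty $q$ with $w(x_q)\ge1$, and put $x$ into $S_q$.

Let $Q$ be the projection of $S_q$ to $D_q$. Take $q'\subsetneq q$ and $z\in D_{q'}$ with $Q(z)\ne\emptyset$. Then $w(z)\le1$, either by minimality or because $q'=\emptyset$. The average of $w(z,b)$ over $b\in D_{q\setminus q'}$ equals $w(z)\rho^{|q\setminus q'|}$. Every $b\in Q(z)$ has $w(z,b)\ge1$. By Markov's inequality, $Q(z)$ has density at most $\rho^{|q\setminus q'|}$.
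\end{proof}

\subsection{Reductions}

The first two reductions give the algorithms, and the last two give the lower bounds. In the first two, $r\ge2$ and $d\ge1$ are constants, and the input is a rational $\varepsilon\in(0,1]$ together with a system $I$ of the following form.
\begin{quote}
$(*)$ $I$ has at most $n$ variables, domains of size at most $h$, and at most $m$ atoms, all of arity at most $r$. Here $h,m\ge2$. Either $I$ is $d$-dimensional, and we put $\mu=m$, or $I$ is $d$-free, and we put $\mu=2$.
\end{quote}

\begin{lemma}[Arity $r$ $\to$ arity $r-1$]\label{lem:arity}
There are a constant $\gamma_0=\gamma_0(r)$, with $\gamma_0(2)=2$, and an algorithm that, for some $C=O(\varepsilon^{-\gamma_0})$, lists at most $\mu^{O(Cn)}h^{\varepsilon n}$ systems whose values sum to $Z(I)$. Each of them
\begin{enumerate}
\item has $O(Cn)$ variables, with domains of size at most $h^r$;
\item has at most $m$ atoms, all of arity at most $r-1$, and is $d$-dimensional or $d$-free as $I$ is;
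\item has as side constraints the restrictions of those of $I$, and $O(Cn)$ new ones of width at most $2r\log h$.
\end{enumerate}
The running time is $\mu^{O(Cn)}h^{\varepsilon n}$ times a polynomial in $h$ and the size of $I$.
\end{lemma}

\begin{proof}
\emph{Parameters.} Put
\[
\lambda=\lceil2rd/\varepsilon\rceil,\qquad \rho=1/\lceil h^{1/\lambda}\rceil,\qquad \theta=\rho^{r-1},\qquad K=\lceil2r^2/\varepsilon\rceil .
\]
Then
\begin{equation}\label{eq:theta}
\rho^{\lambda}h\le1\qquad\text{and}\qquad \theta^{-d}\le2^{rd}h^{\varepsilon/2}.
\end{equation}
Let $B_1=\lambda$, and for $j\ge2$ let
\[
T_j=KB_{j-1},\qquad \Delta_j=(jT_j)^j,\qquad B_j=B_{j-1}+\Delta_j(B_{j-1}+2).
\]
Let $C=T_r$. This is bounded by a polynomial in $1/\varepsilon$ whose degree depends only on $r$. For $r=2$ we have $C=K\lambda=O(\varepsilon^{-2})$.

\medskip\noindent\emph{The state.}
The algorithm branches. Every branching replaces the current system by systems whose values sum to its value. An atom is \emph{pending} if its arity is exactly $r$. Besides the system, a branch holds a family of \emph{marks}, which is initially empty. A mark is a pair $(p,S)$, where $p$ is a set of original variables with $2\le|p|\le r-1$, and $S\subseteq D_p$. We call $p$ its scope and $|p|$ its size. Domains and densities always refer to the current system. We keep two invariants.
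\begin{enumerate}
\item[(I1)] For every mark $(p,S)$, the set $S$ is spread, and some side constraint vanishes whenever $x_p\notin S$.
\item[(I2)] The scope of a mark is not contained in the scope of another mark or of a pending atom.
\end{enumerate}
Whenever the domain of a variable changes, we restrict all tables accordingly and delete all marks containing that variable. Side constraints are never deleted. So changes of domains preserve both invariants.

\medskip\noindent\emph{Three operations.}
To \emph{guess} $v$ is to branch over $a\in D_v$ and replace $D_v$ by $\{a\}$.

To \emph{merge} a set $p$ with $|p|\ge2$ is to add a variable $y$ with domain $D_p$ and the side constraint $\mathbf1[x_y=x_p]$, and to replace $p$ by $y$ in every pending atom whose scope contains $p$. The value of the system is unchanged, and these atoms stop being pending. In particular, pending atoms contain only original variables.

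We may \emph{record} a pair $(p,S)$ if the following conditions hold:
\begin{itemize}
\item $1\le|p|\le r-1$, and $S\subseteq D_p$ has density at most $\rho^{|p|}$;
\item every assignment $x$ with a nonzero summand satisfies $x_p\in S$;
\item $p$ contains the scope of no mark.
\end{itemize}
If $S$ is empty, the value of the system is zero and we abandon the branch. Otherwise we apply Lemma~\ref{lem:spread}, branch over the $q$ with $S_q\neq\emptyset$, and add the side constraint $\mathbf1[x_p\in S_q]$. We call $|q|$ the \emph{size} of this record. Let $Q$ be the projection of $S_q$ to $D_q$.
\begin{itemize}
\item If $q=\{v\}$, replace $D_v$ by $Q$. This multiplies $|D_v|$ by at most $\rho$.
\item If $|q|\ge2$, delete the marks whose scopes contain $q$, add the mark $(q,Q)$, and merge $q$.
\end{itemize}
Both invariants are preserved. Recording on $p$ changes no domain outside $p$ and creates no mark outside $p$. So if several pairs on disjoint sets satisfy the conditions, we can record them one after another.

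\medskip\noindent\emph{The algorithm.}
Perform a sunflower step if one is possible. Otherwise perform an elimination step if there is a pending atom. If neither applies, output the system.

\medskip\noindent\emph{Sunflower step.}
Take the least $j$ for which the scopes of some $T_j$ marks of size $j$ form a sunflower with a nonempty core. Guess the variables of the core, obtaining an assignment $z$. For each of these $T_j$ marks $(p,S)$, record its petal together with the fiber $S(z)$. This is allowed by (I1) and (I2). We say that the step has \emph{rank} $j$.

\medskip\noindent\emph{Elimination step for $d$-dimensional systems.}
Choose a variable $u$ of a pending atom, and take $\phi$ from Lemma~\ref{lem:rep}. The lemma applies by Lemma~\ref{lem:closed}. Let $g_1,g_2,\dots$ be the pending atoms containing $u$, and put $p_i=e(g_i)\setminus\{u\}$. Define $\delta_i$ by
\begin{equation}\label{eq:split}
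g_i(a,b)=g_i(\phi(a),b)+\delta_i(a,b).
\end{equation}
Start with $F=\emptyset$ and scan the atoms in order. If $p_i$ meets $W=\bigcup_{i'\in F}p_{i'}$, leave $g_i$ unchanged. Otherwise branch over the two terms of~\eqref{eq:split}. In the first branch, replace $g_i$ by $g_i(\phi(\cdot),\cdot)$. In the second, delete $g_i$, add $\delta_i$ as a side constraint, and put $i$ into $F$. Stop when $|F|=C$ or when all atoms have been scanned. The final set $F$ determines all these choices, so the scan has at most $(m+1)^C$ outcomes.
\begin{itemize}
\item If $|F|<C$, branch over $a'\in\phi(D_u)$ and add the side constraint $\mathbf1[\phi(x_u)=a']$. Each replaced atom becomes $g_i(a',\cdot)$, of arity $r-1$. Every remaining pending atom containing $u$ meets $W$. Merge $\{u,w\}$ for each $w\in W$.
\item If $|F|=C$, guess $u$, obtaining a value $a$. The replaced atoms become $g_i(\phi(a),\cdot)$, and the other pending atoms containing $u$ become $g_i(a,\cdot)$. For each $i\in F$, record $p_i$ together with $\{b:\delta_i(a,b)\ne0\}$. This is allowed by Lemma~\ref{lem:rep} and by (I2) at the start of the step. In this case the step has \emph{rank} $r$.
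\end{itemize}

\medskip\noindent\emph{Elimination step for $d$-free systems.}
If some variable $u$ of a pending atom has $|D_u|<2d/\theta$, guess $u$, substitute its value in all pending atoms containing it, and end the step. Otherwise choose any variable $u$ of a pending atom, and define $g_i$ and $p_i$ as above. Greedily build a set $F$ of indices with pairwise disjoint sets $p_i$, until $F$ is maximal or $|F|=C$. This involves no branching.
\begin{itemize}
\item If $|F|<C$, merge $\{u,w\}$ for each $w\in\bigcup_{i\in F}p_i$.
\item If $|F|=C$, call $a\in D_u$ \emph{rich} if $\{b:g_i(a,b)=1\}$ has density greater than $\theta$ for some $i\in F$. By Lemma~\ref{lem:rich}, at most $Cd(2/\theta)^d$ values are rich. Guess $u$ and substitute its value $a$ in all pending atoms containing it. If $a$ is not rich, also record $p_i$ together with $\{b:g_i(a,b)=1\}$ for each $i\in F$. In that case the step has \emph{rank} $r$.
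\end{itemize}

\medskip\noindent\emph{Length of a branch.}
After an elimination step, no pending atom contains $u$. No atom ever becomes pending, so a branch has at most $n$ elimination steps. A completed step of rank $j$, where $2\le j\le r$, guesses at most $r$ variables and makes $T_j$ records of size less than $j$ on disjoint sets. Steps without a rank make no records.

\begin{claim}\label{cl:degree}
At all times, every variable lies in at most $\Delta_j$ marks of size $j$.
\end{claim}

\begin{proof}[Proof of the claim]
Only steps of rank greater than $j$ create marks of size $j$. When such a step begins, no $T_j$ marks of size $j$ form a sunflower with a nonempty core. Their scopes are distinct by (I2). Apply Proposition~\ref{prop:sun} to the scopes containing a given variable, with that variable removed. There are at most $(j-1)!(T_j-1)^{j-1}$ of them. The step adds at most one more, and the total is at most $\Delta_j$.
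\end{proof}

\begin{claim}\label{cl:records}
For $1\le j\le r-1$, every initial segment of a branch has at most $B_jn$ records of size at most $j$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $a_j$ be the number of records of size $j$. Domains stay nonempty, so~\eqref{eq:theta} gives $a_1\le\lambda n$.

Let $j\ge2$. Each record of size $j$ creates a mark, which either survives to the end of the segment or is deleted. At most $\Delta_jn$ such marks survive. Deletions have two causes. The first is a change of a domain. This happens at most $a_1+n$ times, because guessing changes each domain at most once. The second is the creation of a mark whose scope is contained in that of the deleted one. The new mark is then strictly smaller, by the third condition for recording. By Claim~\ref{cl:degree}, each of these events deletes at most $\Delta_j$ marks of size $j$. By induction,
\[
a_j\le\Delta_j(2n+a_1+\dots+a_{j-1})\le\Delta_j(2+B_{j-1})n=(B_j-B_{j-1})n.\qedhere
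\]
\end{proof}

By Claim~\ref{cl:records}, a branch has at most $B_{j-1}n/T_j=n/K$ completed steps of rank $j$. So every branch is finite. Moreover, its completed steps with a rank guess at most $r^2n/K\le\varepsilon n/2$ variables in total.

\medskip\noindent\emph{Number of branches.}
A branch that produces an output is determined by three sequences.
\begin{enumerate}
\item The values guessed in steps with a rank. These give at most $h^{\varepsilon n/2}$ possibilities.
\item The sets $q$ chosen when recording. There are at most $B_{r-1}n\le Cn$ records, so these give at most $2^{rCn}$ possibilities.
\item One symbol for each elimination step. In the $d$-dimensional case it consists of $F$ and, if $|F|<C$, of $a'$. There are at most $(m+1)^C(30m/\theta)^d$ symbols. In the $d$-free case it is the guessed value if the domain is small or the value is rich, and a blank otherwise. There are at most $1+Cd(2/\theta)^d$ symbols. By~\eqref{eq:theta}, both cases give at most $\mu^{O(Cn)}h^{\varepsilon n/2}$ possibilities.
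\end{enumerate}
The product is the claimed bound. An abandoned branch has one incomplete step in addition, which contributes a factor $h^r$. Every step can be carried out in polynomial time per branch, except the search for a sunflower. By Claim~\ref{cl:records} there are at most $Cn$ marks, so trying all subfamilies takes time $2^{O(Cn)}$, which is within the bound.

\medskip\noindent\emph{The output.}
An output has no pending atom. Each atom was changed at most once apart from restriction, in one of the ways allowed by Lemma~\ref{lem:closed}. This gives property~2. There are at most $Cn$ records and $n$ elimination steps. Each record adds $O(1)$ variables and side constraints, and each elimination step adds $O(C)$ more. A new variable stands for at most $r$ original ones. A new side constraint either involves at most $r$ original variables or links a new variable to those it stands for. This gives properties~1 and~3.
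\end{proof}

\begin{lemma}[Sparsification]\label{lem:sparse}
There is a constant $\gamma=\gamma(r)$, with $\gamma(2)=2$, such that the following holds for $C=\varepsilon^{-\gamma}$. Let $I$ satisfy $(*)$ and have no side constraints. In time $\mu^{O(Cn)}h^{\varepsilon n+O(1)}$ one can list systems whose values sum to $Z(I)$, each with no atoms and with $O(Cn)$ side constraints of width $O(\log h)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:arity} in rounds $i=0,\dots,r-2$, each time to all systems from the previous round. Suppose that before round $i$ each system has at most $C_in$ variables, where $C_0=1$. Its atoms have arity at most $r-i$, and its domains have size at most $h_i=h^{r^i}$. In this round use the parameter $\varepsilon_i=\varepsilon/(r^{i+1}C_i)$. Then $h_i^{\varepsilon_iC_in}=h^{\varepsilon n/r}$, and we may take $C_{i+1}=O(C_i\varepsilon_i^{-\gamma_0(r-i)})$. The round multiplies the number of systems by at most $\mu^{O(C_{i+1}n)}h^{\varepsilon n/r}$.

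All $C_i$ are bounded by polynomials in $1/\varepsilon$ whose degrees depend only on $r$. After the last round all atoms have arity at most one. Multiply together the atoms that share a scope, and declare the products to be side constraints.
\end{proof}

We turn to the reductions for the lower bounds.

\begin{lemma}[Graphs $\to$ monotone classes]\label{lem:mono}
Let $\cH$ be monotone, and suppose that for every $t$ some member is not $K_{t,t}$-free. Then \LHOM{} for graphs with $n$ and $h$ vertices reduces in polynomial time to \LHOM{} with a pattern of size $O(n)$ and a host in $\cH$ of size $O(h)$.
\end{lemma}

\begin{proof}
\emph{Making the graphs bipartite.}
For a graph $G$, let $G^*$ have the vertex set $V(G)\times[4]$. Join $(u,1)$ to $(v,2)$ whenever $uv\in E(G)$, and add the path $(v,1),(v,4),(v,3),(v,2)$ for every $v$. The graph $G^*$ is bipartite, with the odd layers on the left, and has no isolated vertex. Give $(v,i)$ the list $\cL(v)\times\{i\}$. The paths force the four copies of $v$ to go to copies of one vertex. So list homomorphisms $G^*\to H^*$ correspond to list homomorphisms $G\to H$. If $\cH$ is a class of undirected graphs, then it contains all bipartite graphs and we are done.

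\emph{Constructing the host.}
In general, there are a relation symbol $R$ of arity $\ell$ and a set $P$ whose splits contain arbitrarily large bicliques. Put $\bar P=[\ell]\setminus P$. So members of $\cH$ contain arbitrarily long sequences of $\ell$-tuples $c_i=(c_i^1,\dots,c_i^\ell)$ such that the $c_i|_P$ are distinct, the $c_i|_{\bar P}$ are distinct, and $R(c_i|_P,c_j|_{\bar P})$ holds for all $i,j$. By Ramsey's theorem we may assume that the pattern of equalities among the entries of $(c_i,c_j)$ is the same for all $i<j$. One such pattern occurs for arbitrarily long sequences, and we fix it.

Number the vertices of $H^*$. Let $H'$ consist of the entries of the tuples $c_i$ for $i\in V(H^*)$. Its only tuples are the $R$-tuples $(c_i|_P,c_j|_{\bar P})$ for the edges $ij$ of $H^*$ with $i$ on the left. Then $H'\in\cH$, and $H'$ can be computed from the equality pattern.

\emph{Constructing the pattern.}
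Replace each left vertex $u$ of $G^*$ by elements $(u,s)$ for $s\in P$, and each right vertex $u$ by elements $(u,s)$ for $s\in\bar P$. Each edge of $G^*$ gives one $R$-tuple. The list of $(u,s)$ is $\{c_i^s:i\in\cL(u)\}$.

\emph{Correctness.}
A list homomorphism $G^*\to H^*$ clearly gives a solution. Conversely, a solution maps the elements of a left vertex $u$ to $c_i|_P$ for a unique $i$, because $u$ lies on an edge. By the choice of the equality pattern, $i\mapsto c_i^s$ is injective for some $s\in P$. The list of $(u,s)$ therefore forces $i\in\cL(u)$. The same holds on the right. The resulting map sends edges to edges by the definition of $H'$.
\end{proof}

A \emph{literal} is an atomic formula or its negation.

\begin{lemma}[\textsc{Clique} $\to$ hereditary classes]\label{lem:hered}
Let $\cH$ be hereditary and of unbounded VC-dimension. Given $k$ and an $N$-vertex graph $J$, one can construct in polynomial time a structure $H\in\cH$ with $O(kN)$ elements and a conjunction of literals in $O(k)$ variables with lists. The conjunction is satisfiable in $H$ within the lists if and only if $J$ has a $k$-clique.
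\end{lemma}

\begin{proof}
\emph{Canonical hosts.}
Fix a relation symbol $R$ of arity $\ell$ and a set $P$ whose splits have unbounded VC-dimension in $\cH$. A \emph{representation} of an ordered graph $\Gamma$ consists of a member of $\cH$ and of $\ell$-tuples $c_i$ in it, for $i\in V(\Gamma)$, such that
\[
R(c_i|_P,c_j|_{\bar P})\iff ij\in E(\Gamma)\qquad\text{for all }i\ne j.
\]
Every $\Gamma$ has one: take the tuples $c_j|_{\bar P}$ from a shattered set, and then choose each $c_i|_P$ with the required neighborhood.

For vertices $i_1<\dots<i_q$ with $q\le r$, their \emph{type} lists all equalities and relations among the entries of $(c_{i_1},\dots,c_{i_q})$, by position. There are finitely many types. A \emph{rule} assigns a type to every ordered graph with at most $r$ vertices. A representation \emph{follows} the rule if every set of at most $r$ vertices has the type assigned to the ordered graph that it induces.

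Apply Proposition~\ref{prop:ramsey} once for each ordered graph with at most $r$ vertices, using types as colors. It follows that every $\Gamma$ has a representation that follows some rule. There are finitely many rules, so one rule $\tau$ works for all $\Gamma$. Indeed, otherwise the disjoint union of one counterexample per rule would admit no rule. We build $\tau$ into the reduction.

Take a representation of $\Gamma$ that follows $\tau$, and let $H_\Gamma$ be the substructure induced by the entries of the tuples $c_i$. It belongs to $\cH$, has at most $\ell|V(\Gamma)|$ elements, and can be computed from $\Gamma$ and $\tau$ in polynomial time.

\emph{A maximal configuration.}
A \emph{configuration} is an ordered graph $\Theta$ with a surjection $\pi\colon[\ell]\to V(\Theta)$. Its \emph{value} is the truth value of $R(c_{\pi(1)}^1,\dots,c_{\pi(\ell)}^\ell)$, which $\tau$ determines. It is \emph{sensitive} if adding or removing one edge changes the value. A configuration on two vertices whose fibers are $P$ and $\bar P$ is sensitive.

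Fix a sensitive configuration $(\Theta,\pi)$ with as many vertices as possible, and a pair $\alpha\beta$ to which it is sensitive. The value of a configuration with more vertices does not depend on its edges at all. Put $A=\pi^{-1}(\alpha)$ and $B=\pi^{-1}(\beta)$, and let $\nu$ be the value when $\alpha\beta$ is an edge.

\emph{Constructing the host.}
Let $X$ and $Y$ be disjoint copies of $[k]\times V(J)$. Obtain $\Gamma$ from $\Theta$ by replacing $\alpha$ with an interval $X\cup\{\alpha_0,\alpha_1\}$ and $\beta$ with an interval $Y\cup\{\beta_0,\beta_1\}$. The new vertices inherit their position and their adjacency to $V(\Theta)\setminus\{\alpha,\beta\}$. The edges among new vertices are the following.
\begin{itemize}
\item $(u,a)\in X$ is adjacent to $(v,b)\in Y$ if $u=v$ and $a=b$, or if $u\ne v$ and $ab\in E(J)$.
\item $\beta_1$ is adjacent to all of $X$, and $\alpha_1$ to all of $Y$.
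\end{itemize}
Let $H=H_\Gamma$.

\emph{Constructing the formula.}
For tuples $x$ and $y$ indexed by $A$ and $B$, let $\psi(x,y)$ be the literal saying that $R$ has value $\nu$ on the tuple with $x$ in the positions $A$, with $y$ in the positions $B$, and with $c^s_{\pi(s)}$ in every other position $s$. For $i$ in the first interval and $j$ in the second,
\begin{equation}\label{eq:psi}
\psi(c_i|_A,c_j|_B)\iff ij\in E(\Gamma).
\end{equation}
For each $u\in[k]$ take tuples of variables $x_u$ and $y_u$, indexed by $A$ and $B$. Entry $s$ of $x_u$ has the list of all $c_i^s$ with $i=(u,a)\in X$ for some $a$. The lists for $y_u$ are defined in the same way from $Y$. The formula is the conjunction of $\psi(x_u,y_v)$ for all $u,v\in[k]$ and of
\[
\psi(x_u,c_{\beta_1}|_B)\wedge\neg\psi(x_u,c_{\beta_0}|_B)\wedge\psi(c_{\alpha_1}|_A,y_u)\wedge\neg\psi(c_{\alpha_0}|_A,y_u)
\]
for all $u\in[k]$. The $O(1)$ constants are variables with singleton lists.

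\emph{Correctness.}
Let $x_u=(c^s_{i_s})_{s\in A}$ be chosen from the lists. Suppose that the indices $i_s$ are not all equal. Then the two literals involving $\beta_0$ and $\beta_1$ evaluate configurations with more vertices than $\Theta$. These differ at most in their edges, so they have the same value, and one of the two literals fails. If all $i_s$ are equal, then both literals hold by~\eqref{eq:psi}. The same argument applies to $y_u$.

So the formula is satisfiable exactly when there are vertices $(u,a_u)\in X$ and $(v,b_v)\in Y$ that are adjacent for all $u,v\in[k]$. This says that $a_u=b_u$ for all $u$ and that $a_1,\dots,a_k$ form a clique of $J$.
\end{proof}

\section{Upper and Lower Bounds}\label{sec:bounds}

\subsection{Algorithms}

We may assume that $n,h\ge2$, that $d,t\ge1$, and that no list is empty. Given $G$, $H$ and the lists, form a system with a variable of domain $\cL(v)$ for each $v\in V(G)$. For homomorphisms, add an atom for the literal $R(x_{v_1},\dots,x_{v_\ell})$ whenever $(v_1,\dots,v_\ell)$ is an $R$-tuple of $G$. For embeddings, also add the negated literals for all other tuples, and $x_u\ne x_v$ for all $u\neq v$. The scope of an atom is the set of variables in its literal. The system has $m=n^{O(1)}$ atoms, and its value is the required count.

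Suppose that this system satisfies $(*)$. Apply Lemma~\ref{lem:sparse}, and evaluate each output by Proposition~\ref{prop:eth}. We may use upper bounds $B=O(\log h)$ and $L=O(\varepsilon^{-\gamma}n\log h)$ with $L/B\ge n$. The logarithm of the total running time is then
\[
O\Bigl(\varepsilon^{-\gamma}n\log\mu+\varepsilon n\log h+\frac{\varepsilon^{-\gamma}n\log h}{\sqrt{\log n}}\Bigr).
\]
Put $c=1/(2\gamma+2)$, which is $1/6$ for $r=2$. For $\log^{-c}n\le\varepsilon\le1$ the third term is at most the second, so the running time is
\begin{equation}\label{eq:time}
\mu^{O(\varepsilon^{-\gamma}n)}\,h^{O(\varepsilon n)}.
\end{equation}
Rounding $\varepsilon$ to the reciprocal of an integer changes only the hidden constants.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Take an atom $R(x_{v_1},\dots,x_{v_\ell})$ and a nonempty proper subset $U$ of its scope. Put $P=\{s:v_s\in U\}$. Distinct assignments to $U$ give distinct tuples indexed by $P$, and likewise for the complements. So the system is $t$-free and $\mu=2$. For $\varepsilon=\log^{-c}n$ we have $\varepsilon^{-\gamma}=\varepsilon\sqrt{\log n}$. Hence~\eqref{eq:time} is at most $(n+h)^{O(\varepsilon n)}$.

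For injective homomorphisms we may assume $h\ge n$ and use color coding. By~\cite{NSS}, one can construct in time $2^{O(n)}h^{O(1)}$ a family of maps $\chi\colon V(H)\to[n]$ such that every $n$-element set is mapped injectively by one of them. For each $\chi$, count the list homomorphisms whose image has all $n$ colors. Inclusion--exclusion does this with $2^n$ calls on restricted lists. Some count is positive exactly when an injective list homomorphism exists. The factor $2^{O(n)}$ is absorbed in the bound.

For graphs with $n\le h=N$, the bound is $2^{O(N\log^{5/6}N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
We check that the system is $d'$-dimensional for a constant $d'$. Regard equality as one more relation; its splits have VC-dimension at most one. Fix a nonempty set $U$ of variables. We may assume $|U|\le r$, since otherwise $X_U$ is empty.

The \emph{profile} of an atom containing $U$ consists of its relation, its sign, and the information which variable of $U$, if any, occupies each position. There are at most $\kappa=2(|\sigma|+1)(r+1)^r$ profiles. Let $Y\subseteq X_U$ be nonempty, and consider the pairs in $Y$ with one given profile. If the variables of $U$ fill all positions, then the assignments to $U$ leave at most two traces on these pairs. Otherwise a trace is determined by the trace of a neighborhood in one split on at most $|Y|$ tuples. In both cases there are at most $(|Y|+1)^d$ traces. So if $Y$ is shattered, then $2^{|Y|}\le(|Y|+1)^{\kappa d}$. This bounds $|Y|$ by a constant $d'$.

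Now $\mu=n^{O(1)}$. For $\varepsilon=\log^{-c}n$ we have $\varepsilon^{-\gamma}\le\sqrt{\log n}$, and~\eqref{eq:time} gives the first bound. For $h\ge n$ we may instead take
\[
\varepsilon=\max\bigl\{\log^{-c}n,\ (\log n/\log h)^{1/(\gamma+1)}\bigr\}.
\]
Then $\varepsilon^{-\gamma}\log n\le\varepsilon\log h$, so~\eqref{eq:time} is $h^{O(\varepsilon n)}$. If $h=n^{\omega(1)}$, then $\varepsilon$ tends to zero.
\end{proof}

\subsection{Dichotomies}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The algorithms are given by Theorems~\ref{thm:free} and~\ref{thm:vc}. It remains to show that the conditions are necessary.

(a) A $k$-clique in a graph with $k^2$ vertices is a homomorphism from $K_k$ to that graph. If no $t$ as in the statement exists, Lemma~\ref{lem:mono} turns this into an instance with a host in $\cH$, with $n=O(k)$ and $h=O(k^2)$. Time $(n+h)^{o(n)}$ would then be time $k^{o(k)}$.

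(b) Suppose that $\cH$ has unbounded VC-dimension. Take the host and the conjunction from Lemma~\ref{lem:hered}.

An assignment determines a partition of the variables by equal values, and an induced structure on the parts. These data determine whether the conjunction holds. Enumerate the $2^{k^{O(1)}}$ such data that make it true. Each gives an instance of \LEMB, in which the list of a part is the intersection of the lists of its variables. The conjunction is satisfiable exactly when one of these instances has a solution.

For counting, write the indicator of each negative literal as one minus that of the positive literal, and expand the product. This expresses the number of satisfying assignments as a signed sum of $2^{O(k^2)}$ counts of list homomorphisms.

In both cases $n=O(k)$ and $h=O(kN)$. So time $f(n)h^{o(n)}$ for either problem would give time $f'(k)N^{o(k)}$ for $k$-\textsc{Clique}, with $f'$ computable.
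\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

In every fixed arity, excluded bicliques mark the limit of sublinear exponents for monotone classes, and bounded VC-dimension marks it for hereditary classes. Several questions remain.

\paragraph{Hosts of polynomial size}
Can \SI{} be solved in time $N^{o(N)}$ on all hosts? We do not know this even for hosts of bounded VC-dimension. In our algorithm the choice of the sets $F$ costs a factor $n^{O_\varepsilon(n)}$, which is too much when $h=n^{O(1)}$. Complements of $C_4$-free graphs are a natural first case.

\paragraph{Further questions}
\begin{itemize}
\item Do Theorems~\ref{thm:free} and~\ref{thm:vc} hold with $c=1/2$? This would match the bound known for patterns of bounded degree.
\item Which hereditary classes admit time $f(n)h^{o(n)}$ for the decision version of \LHOM? Lemma~\ref{lem:hered} uses negative literals, so it does not answer this.
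\item Which classes admit a sublinear exponent without lists? Our conditions are sufficient but not necessary, since deciding whether a homomorphism to a bipartite graph exists is easy.
\item Which classes admit single-exponential algorithms, as originally asked in~\cite{CFG}?
\end{itemize}

\end{document}
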